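\documentclass[prd,a4paper,nofootinbib,11pt,eqsecnum,secnumarabic]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{Recovering the Goldberger-Wise Geometry from Spin-2 Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Randall-Sundrum (RS) and Goldberger-Wise (GW) models, a hidden dual $N=2$ supersymmetry yields the sum rules that keep massive spin-2 amplitudes from growing faster than ${\cal O}(s)$. We prove a converse. Consider a four-dimensional theory of a graviton, massive spin-2 particles and scalars, with cubic vertices of the Einstein form but arbitrary masses, coupling strengths and quartic interactions. Under a convergence condition on the couplings, we show that if all four-point amplitudes of the massive spin-2 states grow no faster than ${\cal O}(s)$, then these states are the Kaluza-Klein modes of one warped interval obeying the null energy condition. The extra dimension, its warp factor and both supersymmetries are therefore consequences of the high-energy behavior. The warp factor also fixes the two moments of the scalar couplings that enter the cancellations. It follows that the spin-2 spectrum is nondegenerate, and that either the geometry is that of the RS model or there are infinitely many massive scalars.
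\end{abstract}

\maketitle

\section{Introduction}

A compact extra dimension appears in four dimensions as a tower of massive spin-2 Kaluza-Klein (KK) states. In the Randall-Sundrum (RS) model \cite{RS} the extra dimension is a warped interval, and its length is a massless scalar, the radion. In the Goldberger-Wise (GW) model \cite{GW} a bulk scalar fixes that length, and the radion becomes the lightest member of a tower of massive scalars.

Individual diagrams for the scattering of massive spin-2 states grow as fast as $s^5$. In these models the total grows only as $s$, because the masses and couplings obey sum rules \cite{C19,C20,C21,C22,BH}. Chivukula, Simmons and Wang \cite{CSW} showed that the GW mode equations have a dual $N=2$ supersymmetry (SUSY), extending the one found in the RS model by Lim {\it et al.} \cite{Lim}. They used it to prove the last of the elastic sum rules. Ward identities have since explained the cancellations more generally \cite{HH,C23}. All of this work starts from an extra dimension and deduces the amplitudes.

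Less is known in the opposite direction. Scalars and vectors alone cannot cure the growth \cite{BHR}, and elastic scattering imposes three sum rules on any theory with spins at most two \cite{BH}. These bound the gaps in the spin-2 spectrum. They also require a scalar with $\mu^2\le\frac43m_1^2$, where $m_1$ is the lightest nonzero spin-2 mass \cite{MV,BBH}, and they have been extended to curved backgrounds \cite{SY}. The elastic rules do not imply an extra dimension, since they have solutions with finitely many particles \cite{MV}.

In this paper we show that elastic and inelastic scattering together do imply one. We take a theory in which pairs of spin-2 states couple only to spin-2 states and scalars. From its masses and couplings we construct an interval and a warp factor $A(z)$, and we prove that $A'^2-A''\ge0$. This is the null energy condition, and it is the condition under which the second supersymmetry of Ref.~\cite{CSW} exists. The precise statement is Theorem~\ref{thm}. It is a gravitational analogue of the derivation of spontaneously broken gauge theory from tree unitarity \cite{CLT}.

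Several ingredients have precedents. Couplings of massless gravitons are known to form a commutative associative algebra \cite{Wald,BDGH}. Our derivation of the sum rules follows Weinberg's method of extracting commutators from Regge behavior \cite{Weinberg}, applied to the shock amplitudes of Refs.~\cite{AK,KKSZ}. A manifold that is known to exist can be recovered from its eigenvalues and triple products \cite{SS}, and Adve has proved a converse theorem for the bootstrap equations of hyperbolic surfaces \cite{Adve}. Here the input is the growth of amplitudes, and neither a space nor its dimension is assumed.

Section~\ref{sec:GW} reviews the SUSY structure and uses it to write the inelastic sum rules of the GW model. Section~\ref{sec:amp} states the theorem and derives the same sum rules from ${\cal O}(s)$ growth alone. Section~\ref{sec:geo} builds the extra dimension from them. Section~\ref{sec:spec} gives the consequences for the spectrum, and Section~\ref{sec:concl} concludes. An appendix compares the elastic limit with earlier work.

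\section{SUSY and Inelastic Sum Rules in the Goldberger-Wise Model}
\label{sec:GW}

\subsection{Geometry and Supersymmetric Structure}

Let $z$ be the conformal coordinate on an open interval $I$, and let $e^{2A(z)}$ be the warp factor. We write $\langle F\rangle=\int_I dz\,e^{3A}F$ and normalize $\langle1\rangle=1$. The spin-2 modes are the orthonormal Neumann eigenfunctions
\begin{equation}
Hf_n=m_n^2f_n,\qquad H=D^\dagger D,\qquad D=\partial_z,\qquad D^\dagger=-(\partial_z+3A'),
\end{equation}
with $f_0=1$ and $e^{3A}f_n'\to0$ at both ends. Here $H$ is the operator of the quadratic form $\langle F'^2\rangle$ with no boundary condition imposed on $F$. The SUSY partners $g_n=f_n'/m_n$, $n\ge1$, form a second orthonormal basis.

Suppose that
\begin{equation}
\rho^2\equiv2(A'^2-A'')\ge0 .
\label{nec}
\end{equation}
In the GW model $\rho=\phi_0'/\sqrt6$, where $\phi_0$ is the background scalar, and in the RS model $\rho=0$. Define an operator from functions to doublets, together with its adjoint:
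\begin{equation}
\cD g=\begin{pmatrix}g'+A'g\\ \rho g\end{pmatrix},\qquad
\cD^\dagger X=-(\partial_z+2A')X_1+\rho X_2 .
\end{equation}
This is the first column of the matrix operator $\overline{\cal D}$ of Ref.~\cite{CSW}. The second supersymmetry is the identity $\cD^\dagger\cD=DD^\dagger$. It makes the Goldstone doublets $K_n=\cD g_n/m_n$ orthonormal, with $\cD^\dagger K_n=m_ng_n$.

We call $A$ {\it admissible} if it is $C^2$ on $I$ and satisfies Eq.~\eqref{nec}, the spectrum of $H$ is discrete, and each $f_n$, $f_n'$ and $K_n$ is bounded. Then $f_n''$ and $A'f_n'$ are bounded too. Every boundary term below is a bounded function times some $e^{3A}f_n'$, and so vanishes. Smooth RS and GW backgrounds with two branes are admissible.

\subsection{Coupling Matrices and Sum Rules}

Two bilinear expressions can be built from $H$ and multiplication alone:
\begin{align}
\Gamma(F,G)&=\tfrac12\left[F\,HG+G\,HF-H(FG)\right],\label{Gamma}\\
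Q(F,G)&=\tfrac13\left[HF\,HG+\Gamma(HF,G)+\Gamma(F,HG)-H\Gamma(F,G)\right].\label{Q}
\end{align}
We abbreviate $\Gamma(F)=\Gamma(F,F)$ and $Q(F)=Q(F,F)$. Differentiation gives
\begin{equation}
\Gamma(F)=F'^2,\qquad Q(F)=(F''+A'F')^2+2(A'^2-A'')F'^2 ,
\label{GQ1d}
\end{equation}
so that $Q(F,G)=\cD F'\cdot\cD G'$.

Let $a_{ijk}=\langle f_if_jf_k\rangle$, and let $b_{ij\alpha}=b_{ji\alpha}$ be the coupling of two spin-2 states to a scalar of mass $\mu_\alpha$, with $b_{0j\alpha}=0$. For each helicity $\lambda=2,1,0$ define symmetric matrices $C^\lambda_k$ by
\begin{equation}
C^2_{k;ij}=a_{ijk},\qquad
C^1_{k;ij}=c_{k;ij}\,a_{ijk},\qquad
C^0_{k;ij}=\frac{2c_{k;ij}^2+1}{3}\,a_{ijk},\qquad
C^0_{k;i\alpha}=\frac{b_{ik\alpha}}{m_i^2},
\label{C}
\end{equation}
where $c_{k;ij}=(m_i^2+m_j^2-m_k^2)/(2m_im_j)$. The index $i=0$ occurs only for $\lambda=2$, and scalar indices occur only for $\lambda=0$. The symmetry of $H$ gives
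\begin{equation}
\langle f_k\Gamma(f_i,f_j)\rangle=m_im_j\,C^1_{k;ij},\qquad
\langle f_kQ(f_i,f_j)\rangle=m_i^2m_j^2\,C^0_{k;ij}.
\label{elements}
\end{equation}
Hence $C^\lambda_{k;ij}=\langle f_k\,\psi_i\cdot\psi_j\rangle$, with $\psi_n=f_n,\,g_n,\,K_n$ for $\lambda=2,1,0$.

The sum rules of interest are, for each $\lambda$ and all $i,j,k,l\ge1$,
\begin{align}
&\sum_N C^\lambda_{k;iN}C^\lambda_{l;Nj}=\sum_p a_{klp}C^\lambda_{p;ij},
\label{SRA}\\
&\sum_N M_N^2\left(C^\lambda_{k;iN}C^\lambda_{l;Nj}+C^\lambda_{l;iN}C^\lambda_{k;Nj}\right)
=\sum_p\left(m_i^2+m_j^2+m_k^2+m_l^2-m_p^2\right)a_{klp}C^\lambda_{p;ij}.
\label{SRB}
\end{align}
Here $p\ge0$ runs over the spin-2 states. The index $N$ runs over all states that have helicity $\lambda$, including the scalars when $\lambda=0$, and $M_N$ is their mass.

\subsection{Radion and Scalar Coupling Sum Rules}

Let $\Xi_{ij}=(f_i'f_j',0)^T$, and let $\Pi$ project doublets onto the orthogonal complement of the $K_n$.

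\begin{proposition}\label{prop}
For an admissible warp factor, Eqs.~\eqref{SRA} and \eqref{SRB} hold for $\lambda=2,1$. For $\lambda=0$ they are equivalent to
\begin{align}
\sum_\alpha b_{ij\alpha}b_{kl\alpha}&=\langle\Pi\,\Xi_{ij}\cdot\Pi\,\Xi_{kl}\rangle,\label{G1}\\
\sum_\alpha\mu_\alpha^2\,b_{ij\alpha}b_{kl\alpha}&=2\left\langle(A'^2-A'')f_i'f_j'f_k'f_l'\right\rangle.\label{G2}
\end{align}
\end{proposition}

The right side of Eq.~\eqref{SRA} equals $\langle f_k\psi_i\cdot f_l\psi_j\rangle$. For $\lambda=2,1$ the rule is therefore completeness of the $f_n$ and $g_n$. For $\lambda=0$ the sum over the $K_n$ leaves the remainder $\langle\Pi(f_kK_i)\cdot\Pi(f_lK_j)\rangle$. Now
\begin{equation}
m_i^2f_kK_i=\cD(f_kf_i')-\Xi_{ik}.
\end{equation}
Expanding $f_kf_i'$ in the $g_n$ shows that the first term lies in the closed span of the $K_n$. Thus $\Pi(f_kK_i)=-\Pi\,\Xi_{ik}/m_i^2$, and the rule is Eq.~\eqref{G1}.

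For Eq.~\eqref{SRB}, let $B=D,\,D^\dagger,\,\cD^\dagger$ in the three sectors. Then $B(h\psi)=hB\psi+h'J\psi$, where $J\psi=\psi,\,-\psi,\,-\psi_1$ respectively and $\psi_1$ is the upper component. Integration by parts, the SUSY relations and completeness give
\begin{equation}
m_j^2\langle h\,\psi_i\cdot\psi_j\rangle=\langle B(h\psi_i)\,B\psi_j\rangle,\qquad
\sum_pm_p^2C^\lambda_{k;ip}C^\lambda_{l;pj}=\langle B(f_k\psi_i)\,B(f_l\psi_j)\rangle .
\end{equation}
With $h=f_kf_l$, the spin-2 states therefore contribute
\begin{equation}
(m_i^2+m_j^2)\langle h\,\psi_i\cdot\psi_j\rangle+2\langle f_k'f_l'\,J\psi_i\,J\psi_j\rangle
\end{equation}
to the left side of Eq.~\eqref{SRB}. Since $Hh=(m_k^2+m_l^2)h-2f_k'f_l'$, the right side is the same expression with $J\psi_iJ\psi_j$ replaced by $\psi_i\cdot\psi_j$. The two agree for $\lambda=2,1$. For $\lambda=0$ they differ by the product of the lower components, and the rule becomes
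\begin{equation}
\sum_\alpha\mu_\alpha^2\left(b_{ik\alpha}b_{jl\alpha}+b_{il\alpha}b_{jk\alpha}\right)=2\langle\rho^2f_i'f_j'f_k'f_l'\rangle .
\end{equation}
Permuting the indices gives three such equations for the three pairings. Their unique solution is Eq.~\eqref{G2}, which proves the proposition.

In the GW model $b_{ij\alpha}=\langle\Xi_{ij}\cdot\tilde K_\alpha\rangle$. The physical doublets $\tilde K_\alpha$ and the $K_n$ together form an orthonormal eigenbasis of $\overline{\cal D}\,\overline{\cal D}^\dagger$ \cite{CSW}, so Eq.~\eqref{G1} is completeness. Since $\Xi_{ij}$ vanishes on the branes, the expectation value of this operator in $\Xi_{ij}$ is $\langle(\cD^\dagger\Xi_{ij})^2\rangle+\langle(\rho f_i'f_j')^2\rangle$, and similarly for linear combinations. The first term is the contribution of the $K_n$, and the second gives Eq.~\eqref{G2}. The GW model thus obeys all the sum rules, whatever the brane potentials. So does the RS model.

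\section{Sum Rules from High-Energy Growth}
\label{sec:amp}

\subsection{Assumptions and Main Result}

We now drop the extra dimension. We work at tree level in four dimensions, with mostly plus metric and incoming momenta, and make four assumptions.

\medskip\noindent{\bf (i) Spectrum.} There is one massless graviton, $m_0=0$, and at least one massive spin-2 particle. The masses $0<m_1\le m_2\le\cdots$ have no finite accumulation point. There are at most countably many scalars, with real $\mu_\alpha^2$. All states have positive norm, and no other particle couples to two spin-2 states.

\medskip\noindent{\bf (ii) Vertices.} For polarization tensors $\epsilon_a^\mu\epsilon_a^\nu$ the on-shell cubic vertices are
\begin{equation}
V_{ijk}=\kappa\,a_{ijk}\left(\epsilon_1\!\cdot\!\epsilon_2\;\epsilon_3\!\cdot\!p_1+\text{cyclic}\right)^2,\qquad
V_{ij\alpha}=\kappa\sqrt{\tfrac32}\;b_{ij\alpha}\,(\epsilon_1\!\cdot\!\epsilon_2)^2 .
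\label{vertices}
\end{equation}
The couplings are real and symmetric in their spin-2 indices. The equivalence principle sets $a_{0ij}=\delta_{ij}$ and $b_{0j\alpha}=0$. The quartic vertices are arbitrary Lorentz-invariant polynomials.

\medskip\noindent{\bf (iii) Convergence.} Each matrix $C^2_p=(a_{ijp})$ is a bounded operator on $\ell^2$, and for all $i,j$
\begin{equation}
\sum_pm_p^4\,|a_{ijp}|\,\|C^2_p\|<\infty,\qquad
\sum_\alpha\left(1+|\mu_\alpha^2|\right)b_{ij\alpha}^2<\infty .
\label{conv}
\end{equation}

\noindent{\bf (iv) Growth.} Every helicity amplitude of four massive spin-2 states is ${\cal O}(s)$ at fixed angle. As in Refs.~\cite{C20,BH}, this means that when each diagram is expanded at large energy $E$, the coefficients of all powers above $E^2$ sum to zero.

\medskip
The vertices \eqref{vertices} are those of the RS and GW models. When two of the spin-2 legs are the same particle, they are the only parity-even two-derivative vertices compatible with (iv) \cite{BH,SY}. For distinct legs their form is an assumption.

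Condition (iii) does not prejudge the dimension. Its spin-2 part holds for any finite set of states, and for the eigenfunctions of any closed Riemannian manifold. It also holds in smooth two-brane models. There $\|C_p^2\|=\sup|f_p|$ is bounded and $m_p$ grows linearly. Moreover $a_{ijp}={\cal O}(m_p^{-6})$, because both $f_if_j$ and $H(f_if_j)$ obey Neumann conditions.

\begin{theorem}\label{thm}
Under assumptions (i)--(iv) there is an interval $I$ with an admissible warp factor $A$, in particular with $A'^2-A''\ge0$, such that:
\begin{enumerate}
\item the $m_n^2$ are exactly the Neumann eigenvalues of $-(\partial_z+3A')\partial_z$;
\item $a_{ijk}=\langle f_if_jf_k\rangle$ for an orthonormal basis of eigenfunctions $f_n$;
\item the scalar masses and couplings obey Eqs.~\eqref{G1} and \eqref{G2}.
\end{enumerate}
\end{theorem}

In the rest of this section we derive Eqs.~\eqref{SRA} and \eqref{SRB}, with the matrices $C^\lambda_k$ defined by Eq.~\eqref{C}. Section~\ref{sec:geo} then completes the proof.

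It is enough to treat finitely many exchanged particles with residues of either sign. To see this, use unitary-gauge propagators and the off-shell vertex \eqref{Y} below. Four polarization tensors supply at most $E^8$, and two vertices supply at most $E^4$. The terms above $E^2$ therefore depend on the massive tower in a given channel only through the moments $\sum_pm_p^{2r}a_{ijp}a_{klp}$ with $-2\le r\le3$. They depend on the scalars only through $\sum_\alpha\mu_\alpha^{2r}b_{ij\alpha}b_{kl\alpha}$ with $r=0,1$. These sums converge by (iii), and the sum rules involve no others. For fixed external states we can match them, channel by channel, with finitely many masses and real weights. The argument below is linear in those weights.

\subsection{Light-Front Helicities and Shock Vertices}

Choose null vectors with $n\cdot\bar n=1$, and orthonormal vectors $\hat e^1,\hat e^2$ orthogonal to both. A massive particle with $n\cdot p\neq0$ has the orthonormal polarization vectors
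\begin{equation}
e^a=\hat e^a-\frac{p\cdot\hat e^a}{n\cdot p}\,n\quad(a=1,2),\qquad
e^0=\frac1m\left(p+\frac{m^2}{n\cdot p}\,n\right).
\label{LF}
\end{equation}
For an outgoing particle we use its physical momentum here. The helicity-2 tensors are the traceless combinations of $e^ae^b$. The helicity-1 tensors are $(e^ae^0+e^0e^a)/\sqrt2$, and the helicity-0 tensor is $(2e^0e^0-e^1e^1-e^2e^2)/\sqrt6$.

Let legs 1 and 3 be species $i$ and $j$. Their vertex with a third spin-2 state $p$ is $\kappa a_{ijp}Y_{13}^\mu Y_{13}^\nu$, where
\begin{equation}
Y_{13}^\mu=\tfrac12\,\epsilon_1\!\cdot\!\epsilon_3\,(p_1-p_3)^\mu+(\epsilon_1\!\cdot\!p_3)\,\epsilon_3^\mu-(\epsilon_3\!\cdot\!p_1)\,\epsilon_1^\mu .
\label{Y}
\end{equation}
Suppose $n\cdot p_1=-n\cdot p_3=P$, and put $t=-(p_1+p_3)^2$. Substituting Eq.~\eqref{LF} gives
\begin{equation}
n\cdot Y_{13}=P\,\beta_{ij}(t),\qquad
\beta_{ij}(t)=\sum_{a=1,2}\epsilon_1^a\epsilon_3^a+\frac{m_i^2+m_j^2-t}{2m_im_j}\,\epsilon_1^0\epsilon_3^0 ,
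\label{beta}
\end{equation}
where $\epsilon^a,\epsilon^0$ are components in the basis \eqref{LF}.

Call a spin-2 state with $n\cdot p=0$ and polarization $n^\mu n^\nu$ a {\it shock}. By Eq.~\eqref{beta}, absorbing a shock of species $k$ preserves the polarization state, as is familiar for Einstein vertices \cite{HJR}. The amplitude is $\kappa P^2a_{ijk}$ times $1$, $c_{k;ij}$ or $(2c_{k;ij}^2+1)/3$ for $\lambda=2,1,0$. A transition to the massless graviton involves only $\lambda=2$. A transition to a scalar involves only $\lambda=0$, and its amplitude is $\kappa P^2b_{ik\alpha}/m_i^2$. In every case the amplitude is $\kappa P^2C^\lambda_{k;iN}$.

\subsection{The Regge Limit}

Let legs 2 and 4 be species $k$ and $l$, and take the complex momenta
\begin{equation}
p_1=P\bar n-\frac{m_i^2}{2P}\,n,\qquad p_2=Wn+q_2,\qquad p_4=W'n+q_4,\qquad p_3=-p_1-p_2-p_4 .
\end{equation}
The transverse parts are
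\begin{equation}
q_2=\zeta e_+-m_k^2\zeta^{-1}e_-,\qquad q_4=\zeta e_--m_l^2\zeta^{-1}e_+ ,
\end{equation}
where $e_\pm$ are null transverse vectors with $e_+\cdot e_-=\frac12$. Then
\begin{equation}
s=m_i^2+m_k^2-2PW,\qquad u=m_i^2+m_l^2-2PW',\qquad
t=-(\zeta-m_k^2/\zeta)(\zeta-m_l^2/\zeta).
\end{equation}
The mass-shell condition for leg 3 is $s+t+u=\Sigma\equiv m_i^2+m_j^2+m_k^2+m_l^2$.

Use the basis \eqref{LF} for legs 1 and 3, and the same basis with $n\to\bar n$ for legs 2 and 4. These bases are invariant under boosts in the $n$-$\bar n$ plane. The amplitude $\cM$ with fixed polarization components is therefore a rational function of $s$ and $\zeta$. We claim that, at large $s$ and fixed generic $\zeta$,
\begin{equation}
\cM=\frac{\kappa^2s^2}{4}\sum_pa_{ijp}a_{klp}\,\frac{\beta_{ij}(m_p^2)^2\,\beta_{kl}(m_p^2)^2}{m_p^2-t}+{\cal O}(s).
\label{regge}
\end{equation}
Here $\beta_{kl}$ is built from the components of $\epsilon_2$ and $\epsilon_4$.

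Write the large-$s$ expansion as $\cM=\sum_rs^rG_r(\zeta)$. Contact terms and $s$- and $u$-channel exchanges contribute Laurent polynomials in $\zeta$ to each $G_r$. In a $t$-channel exchange, invariants built from only one of the pairs $(1,3)$ and $(2,4)$ stay bounded. Since $W'/W=-1+{\cal O}(1/s)$, Eq.~\eqref{beta} gives
\begin{equation}
Y_{13}\cdot Y_{24}=PW\,\beta_{ij}(t)\beta_{kl}(t)+{\cal O}(1).
\end{equation}
Thus only the term $(Y_{13}\cdot Y_{24})^2$ in spin-2 exchange reaches order $s^2$. Replacing $t$ by $m_p^2$ in the $\beta$'s changes its contribution by a polynomial in $t$. Hence $G_r$ is a Laurent polynomial for $r>2$, and $G_2$ differs from its value in Eq.~\eqref{regge} by a Laurent polynomial.

Assumption (iv) removes these polynomials. Let $E=|\zeta|+|\zeta|^{-1}$ be large, in units of a fixed mass. Set $P=E$, and let $s$ run over the circle $|s|=LE^2$, with $L$ a constant large enough to enclose all the poles in $s$. All momenta are then ${\cal O}(E)$, and $s,t,u$ are all of exact order $E^2$. The complex scattering angle therefore stays in a compact set that avoids $\cos\theta=\pm1$.

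The coefficients in the large-energy expansion of a helicity amplitude are analytic in $\theta$, so (iv) holds uniformly on this set. The Gram determinant of $p_1/E,\,p_2/E,\,p_3/E$ stays away from zero, so the Lorentz transformation to the center-of-mass frame is bounded. The helicity basis in that frame has the form \eqref{LF}, with a null vector $n'$ opposite to the particle's direction. The overlaps of two such bases are bounded, because the transverse vectors are bounded and
\begin{equation}
e^0(n)\cdot e^0(n')=1+\frac{m^2\,n\cdot n'}{(n\cdot p)(n'\cdot p)},\qquad
e^0(n)\cdot e^a(n')=\frac{m\,n\cdot e^a(n')}{n\cdot p}.
\end{equation}
So $\cM={\cal O}(E^2)$ on the circle, and Cauchy's formula gives $G_r={\cal O}(E^{2-2r})$. For $r\ge2$ this tends to zero as $\zeta\to0$ and as $\zeta\to\infty$, and so do the pole terms in Eq.~\eqref{regge}. A Laurent polynomial that vanishes in both limits is zero. This proves Eq.~\eqref{regge}.

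\subsection{The Sum Rules}

Now make legs 2 and 4 shocks, and give legs 1 and 3 the same polarization state of helicity $\lambda$. In the bases of legs 2 and 4, the vector $n$ has components $(-q_2,m_k)/W$ and $-(q_4,m_l)/W'$. Using $2q_2\cdot q_4=m_k^2+m_l^2-t$, we find $\beta_{kl}(m_p^2)=(m_p^2-t)/(2WW')$. At fixed $P$, Eq.~\eqref{regge} becomes
\begin{equation}
\frac{\cM}{\kappa^2P^4}=\frac1{s^2}\sum_p(m_p^2-t)\,a_{klp}C^\lambda_{p;ij}+{\cal O}(s^{-3}).
\label{shock1}
\end{equation}
All four polarizations are now independent of $s$, so the only poles in $s$ are the physical ones. Their residues are products of shock vertices. A rational function that vanishes at infinity is the sum of its pole terms, and therefore
\begin{equation}
\frac{\cM}{\kappa^2P^4}=\sum_N\left[\frac{C^\lambda_{k;iN}C^\lambda_{l;Nj}}{M_N^2-s}+\frac{C^\lambda_{l;iN}C^\lambda_{k;Nj}}{M_N^2+s+t-\Sigma}\right].
\label{shock2}
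\end{equation}

We compare Eqs.~\eqref{shock1} and \eqref{shock2} at large $s$. The $1/s$ terms show that the two numerators have the same sum over $N$. The $t/s^2$ terms then give Eq.~\eqref{SRA}, and the remaining $1/s^2$ terms give Eq.~\eqref{SRB}. Equation~\eqref{SRA} also holds when an external index is $0$, directly from $a_{0ij}=\delta_{ij}$ and $b_{0j\alpha}=0$.

\section{Geometry and SUSY from the Sum Rules}
\label{sec:geo}

We now construct the interval, using Eq.~\eqref{SRA} for each helicity in turn. The language is that of the $\Gamma$-calculus \cite{BGL} and of derivations associated with Dirichlet forms \cite{CS}, but we prove what we need.

\subsection{Helicity Two: Mode Functions}

For $\lambda=2$, Eq.~\eqref{SRA} reads $C^2_kC^2_l=\sum_pa_{klp}C^2_p$, and the series converges in norm by (iii). The closed real span of the $C_p^2$ is thus a commutative algebra of symmetric operators containing the identity. By Gelfand's theorem it is the algebra $C(X)$ of continuous functions on a compact space $X$. Let $f_p$ be the function corresponding to $C^2_p$. The span $\cV$ of the $f_p$ is uniformly dense in $C(X)$.

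The operator $C^2_p$ maps the basis vector with index $0$ to the one with index $p$. Expectation values in the former vector therefore define a probability measure $\nu$ of full support on $X$. The $f_p$ form an orthonormal basis of $L^2(\nu)$, with
\begin{equation}
f_0=1,\qquad a_{ijk}=\int f_if_jf_k,\qquad \sup|f_p|=\|C^2_p\|.
\end{equation}
Unlabeled integrals are with respect to $\nu$.

Define the self-adjoint operator $H$ by $Hf_p=m_p^2f_p$, and let $\cF=\Dom H^{1/2}$. For $F,G\in\cV$, condition (iii) makes $H(FG)$ and $H^2(FG)$ continuous. Equations \eqref{Gamma} and \eqref{Q} then define continuous functions $\Gamma(F,G)\in\Dom H$ and $Q(F,G)$, and Eq.~\eqref{elements} holds for them.

\subsection{Helicity One: The First Supersymmetry}

Let $\cH$ be the space of square-summable sequences $(\omega_p)_{p\ge1}$. For $F=\sum F_pf_p\in\cF$ put $dF=(m_pF_p)$. The closed operator $d$ maps $\cF$ {\it onto} $\cH$, and its kernel consists of the constants. Its adjoint satisfies
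\begin{equation}
d^*d=H,\qquad \|d^*\omega\|^2=\sum_pm_p^2\,\omega_p^2 .
\label{dstar}
\end{equation}
The operators $d$ and $d^*$ will become $D$ and $D^\dagger$.

Define $f_k\,df_i\in\cH$ to have components $m_iC^1_{k;ip}$, and extend bilinearly. This vector lies in $\cH$ because there are no vector particles, so the spin-2 tower supplies all the helicity-1 states. For $\lambda=1$, Eq.~\eqref{SRA} says
\begin{equation}
(h\,dF,\,h'\,dG)=\int hh'\,\Gamma(F,G),\qquad h,h',F,G\in\cV .
\end{equation}
Taking $h=h'$ and $F=G$ shows that $\Gamma(F)\ge0$. It follows that $\|h\,dF\|\le\sup|h|\,\|dF\|$ and $\int|\Gamma(F,G)|\le\|dF\|\|dG\|$.

By continuity, $\Gamma$ extends to a nonnegative pointwise product $\omega\cdot\eta\in L^1$ on $\cH$, with $(\omega,\eta)=\int\omega\cdot\eta$. Also by continuity, $h\omega$ is defined whenever $\int h^2|\omega|^2<\infty$, and $(h\omega)\cdot\eta=h\,(\omega\cdot\eta)$. Pointwise statements below hold almost everywhere.

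Equation~\eqref{C} gives $m_iC^1_{j;ip}+m_jC^1_{i;jp}=m_pa_{ijp}$, which is the Leibniz rule $d(FG)=F\,dG+G\,dF$ on $\cV$. For $F\in\cV$ both $F$ and $|dF|$ are bounded, so the rule extends to all $G\in\cF$. It therefore holds for polynomials in elements of $\cV$. Approximating first a function $\Phi$ by polynomials, and then its arguments by elements of $\cV$, gives the chain rule
\begin{equation}
d\,\Phi(F_1,\dots,F_r)=\sum_a\partial_a\Phi\;dF_a
\label{chain}
\end{equation}
for $F_a\in\cF$ and $\Phi\in C^1$ with bounded derivatives.

We need two consequences. First, $dF=0$ on the set $\{F=0\}$. This follows by taking $\Phi(x)=\varepsilon\tanh(x/\varepsilon)$ and letting $\varepsilon\to0$. Second, for bounded $h\in\cF$ and $\omega\in\Dom d^*$,
\begin{equation}
d^*(h\omega)=h\,d^*\omega-dh\cdot\omega
\label{div}
\end{equation}
whenever the right side is in $L^2$. This follows by pairing with $dF$, $F\in\cV$.

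\subsection{Absence of a Second Direction}

We next show that all gradients are parallel:
\begin{equation}
\Gamma(F)\,\omega=(\omega\cdot dF)\,dF,\qquad F\in\cV,\quad\omega\in\cH .
\label{rank1}
\end{equation}
By continuity it suffices to take $\omega=dG$ with $G\in\cV$. Put $\eta=\Gamma(F)\,dG-\Gamma(F,G)\,dF$. Then $\eta\cdot dF=0$, and $\eta\in\Dom d^*$ by Eq.~\eqref{div}. For real $r$, the same equation gives
\begin{equation}
d^*(e^{irF}\eta)=e^{irF}d^*\eta ,
\end{equation}
whose norm does not depend on $r$. The masses have no finite accumulation point, so Eq.~\eqref{dstar} shows that the vectors $e^{irF}\eta$ lie in a compact set.

These vectors also tend weakly to zero as $r\to\infty$. Indeed, for a continuous, compactly supported function $\varphi$ with primitive $\Phi$ vanishing at $-\infty$,
\begin{equation}
\left|\int\varphi(F)\,\Gamma(F)\right|=\left|\int\Phi(F)\,HF\right|\le\|\varphi\|_{L^1(\mathbb R)}\int|HF| .
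\label{density}
\end{equation}
The distribution of $F$ under the measure $\Gamma(F)\nu$ thus has a bounded density. Since $\eta$ vanishes where $\Gamma(F)=0$, the Riemann-Lebesgue lemma gives $\int e^{irF}\eta\cdot\omega\to0$ for every $\omega$. By compactness $e^{irF}\eta\to0$ in norm. Its norm is constant, so $\eta=0$.

\subsection{Helicity Zero: A Curvature Inequality}

For $\lambda=0$, Eqs.~\eqref{SRA} and \eqref{elements} express $\int h^2Q(F)$ as a sum of squares for all $h,F\in\cV$. Hence $Q(F)\ge0$. This is the Bakry-\'Emery condition $CD(0,-2)$ \cite{BGL}. In known compactifications it follows from an energy condition \cite{DDMT}. Here it follows from the positive norms of the exchanged states.

We sharpen it by Bakry's self-improvement argument \cite{BGL}. Fix $f\in\cV$, and write $\gamma=\Gamma(f)$. For $F,h\in\cV$ with $h\ge0$, positivity of $Q$ means
\begin{equation}
\int\left[h\,(HF)^2+2h\;dHF\cdot dF-(Hh)\,|dF|^2\right]\ge0 .
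\end{equation}
Truncating the mode expansion extends this to all $F\in\Dom H^{3/2}$. In particular it applies to $F=\Phi(f)$ with $\Phi$ a quadratic polynomial. Using Eqs.~\eqref{chain} and \eqref{div}, and then varying $h$, we obtain
\begin{equation}
\Phi'^2\,Q(f)+\tfrac23\,\Phi'\Phi''\left(df\cdot d\gamma-\gamma Hf\right)+\Phi''^2\,\gamma^2\ge0 .
\end{equation}
At any point $\Phi'$ and $\Phi''$ can be chosen freely, so
\begin{equation}
\left(df\cdot d\gamma-\gamma Hf\right)^2\le9\gamma^2\,Q(f).
\label{improve}
\end{equation}
Since $Q(f)$ and $Hf$ are bounded, there is a constant $\Lambda$ such that
\begin{equation}
|df\cdot d\gamma|\le\Lambda\gamma,\qquad |d\gamma|^2\le\Lambda^2\gamma .
\label{hess}
\end{equation}
The second bound uses Eq.~\eqref{rank1} where $\gamma>0$, and $d\gamma=0$ where $\gamma=0$.

\subsection{The Flow of the Lightest Mode}

Equation~\eqref{rank1} still allows $X$ to branch. We exclude this by constructing a gradient flow, adapting the method of DiPerna and Lions \cite{DL,AT}.

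Let $f$ be a nonzero eigenfunction with eigenvalue $m_1^2$, and put $\gamma=\Gamma(f)$ and $U=\{\gamma>0\}$. Let $Z$ be the closure in $L^2$ of the operator $F\mapsto df\cdot dF$ defined on $\cF$. Its adjoint is $Z^*\psi=d^*(\psi\,df)$, with domain those $\psi\in L^2$ for which $\psi\,df\in\Dom d^*$. By Eq.~\eqref{div}, $Z=Hf-Z^*$ on $\Dom Z$. We show that the two domains coincide.

For $F\in\cV$, let $\theta_F=\Gamma(f,F)\in\cF$. Applying $d^*$ to the identity $\gamma\,dF=\theta_F\,df$ gives
\begin{equation}
Z\theta_F=\theta_F\,Hf-\gamma\,HF+d\gamma\cdot dF .
\label{Ztheta}
\end{equation}
Given $\psi\in\Dom Z^*$, truncate the sequence $\psi\,df$. This produces $F_n\in\cV$ with $dF_n\to\psi\,df$ and $HF_n\to Z^*\psi$. Then $\theta_{F_n}\to\gamma\psi$, and $Z\theta_{F_n}$ converges by Eqs.~\eqref{Ztheta} and \eqref{hess}. Thus $\gamma\psi\in\Dom Z$.

The function $(\gamma+\varepsilon)^{-1}$ is bounded and has bounded gradient, so multiplication by it preserves $\Dom Z$. Hence $\chi_\varepsilon\psi\in\Dom Z$, where $\chi_\varepsilon=\gamma/(\gamma+\varepsilon)$. By Eq.~\eqref{hess},
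\begin{equation}
|Z\chi_\varepsilon|\le\frac{\Lambda\,\varepsilon\gamma}{(\gamma+\varepsilon)^2},
\end{equation}
which tends to zero pointwise and boundedly. Therefore $Z^*(\chi_\varepsilon\psi)=\chi_\varepsilon Z^*\psi-\psi Z\chi_\varepsilon$ converges in $L^2$, and $1_U\psi\in\Dom Z$.

For $G\in\cV$ we similarly have $(1-\chi_\varepsilon)G\to1_{U^c}G$ and $Z[(1-\chi_\varepsilon)G]\to0$. So every $L^2$ function supported in $U^c$ lies in $\Dom Z$ and is annihilated by $Z$. This proves $\Dom Z^*=\Dom Z$. Applying $Z=Hf-Z^*$ to $1_{U^c}$ shows in addition that
\begin{equation}
f=0\quad\text{on }U^c.
\label{fzero}
\end{equation}

The operator $Z-\frac12Hf$ is now skew-adjoint, and the function $Hf$ is bounded. Hence $Z$ generates a strongly continuous group $T_\tau$ on $L^2$. The chain rule \eqref{chain} passes to the closure $Z$. Consequently $\Phi(T_\tau F_1,\dots,T_\tau F_r)$ and $T_\tau\Phi(F_1,\dots,F_r)$ solve the same linear initial value problem, and they are equal. Thus $T_\tau$ preserves positivity and products of bounded functions.

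Call a bounded function $\sigma$ {\it invariant} if it vanishes outside $U$ and $Z\sigma=0$. The latter condition is equivalent to $d^*(\sigma\,df)=m_1^2\sigma f$. The invariant functions form an algebra containing $1_U$. Pairing the equation for $\sigma^2$ with $f$ gives $\int\sigma^2\gamma=m_1^2\int\sigma^2f^2$, or
\begin{equation}
\|d^*(\sigma\,df)\|^2=m_1^2\,\|\sigma\,df\|^2 .
\end{equation}
By Eq.~\eqref{dstar}, $\sigma\,df=dF$ for some $F$ in the $m_1^2$ eigenspace. Applying $d^*$ shows that $F=\sigma f$.

The map $\sigma\mapsto\sigma\,df$ is injective, so the algebra is finite dimensional. It is therefore spanned by the indicator functions of a finite partition of $U$. Choose one such indicator $\sigma$, and replace $f$ by the eigenfunction $\sigma f$, whose gradient is $\sigma\,df$. After this replacement {\it every invariant function is constant on $U$}.

\subsection{The Interval and Its Warp Factor}

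Let $G$ be $\gamma$, $f$ or one of the $f_p$. Since $G\in\Dom Z$, the path $\tau\mapsto T_\tau G(x)$ can be taken absolutely continuous for almost every $x$. Equation~\eqref{hess} gives $|\partial_\tau T_\tau\gamma|\le\Lambda T_\tau\gamma$, so $T_\tau\gamma(x)$ stays positive for $x\in U$ and stays zero otherwise.

For $x\in U$, the function $y=T_\tau f(x)$ obeys $\partial_\tau y=T_\tau\gamma(x)>0$. It therefore maps $\mathbb R$ diffeomorphically onto an open interval $\mathcal J_x$. Write $T_\tau G(x)=G_x(y)$, with $G_x$ continuous on $\mathcal J_x$. For $\varphi\in C_c(\mathbb R)$, the function
\begin{equation}
x\ \mapsto\ \int_{-\infty}^\infty d\tau\;T_\tau\big[\varphi(f)\,G\,\gamma\big](x)=\int_{\mathcal J_x}dy\;\varphi(y)\,G_x(y)
\end{equation}
is bounded and invariant, and so is constant on $U$.

Let $\varphi$ range over a countable dense set. The case $G=1$ shows that $\mathcal J_x=\mathcal J$ is independent of $x$. The other cases show that $G_x=\hat G$ is independent of $x$. Setting $\tau=0$, we find that on $U$
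\begin{equation}
f\in\mathcal J,\qquad f_p=\hat f_p(f),\qquad\gamma=\hat\gamma(f),
\label{functions}
\end{equation}
with $\hat f_p$ and $\hat\gamma>0$ continuous on $\mathcal J$.

The set $U^c$ has measure zero. Indeed, $\int f=0$ and Eq.~\eqref{fzero} imply $0\in\mathcal J$. The function $\gamma+f^2$ is then bounded away from zero on $U$, while it vanishes on $U^c$. So $1_U=\Phi(\gamma+f^2)$ for a smooth $\Phi$ whose derivative vanishes on the range. Hence $d1_U=0$, and $1_U$ is constant.

By Eq.~\eqref{functions} and completeness, $y=f$ now identifies $(X,\nu)$ with a measure on $\mathcal J$. By Eq.~\eqref{density}, $\gamma\nu=j(y)\,dy$ with $j$ bounded. Pairing $Hf=m_1^2f$ with test functions $\varphi(f)$ gives $dj/dy=-m_1^2\,y\,j/\hat\gamma$, so $j$ is $C^1$ and positive. Define the coordinate $z\in I$ and the warp factor by
\begin{equation}
dz=\frac{dy}{\sqrt{\hat\gamma}},\qquad e^{3A}=\frac{j}{\sqrt{\hat\gamma}},\qquad\text{so that}\qquad d\nu=e^{3A}dz .
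\label{warp}
\end{equation}

By Eq.~\eqref{rank1}, the map $\omega\mapsto\omega\cdot df/\sqrt\gamma$ is an isometry of $\cH$ into $L^2(\nu)$. It is onto, because its range contains $\psi\sqrt\gamma$ for every bounded $\psi$. For $F\in\cF$ and $\varphi\in C_c^1(\mathcal J)$, Eq.~\eqref{div} gives
\begin{equation}
\int dy\;\varphi\,j\,\frac{df\cdot dF}{\gamma}=-\int dy\;F\,\frac{d(\varphi j)}{dy}.
\end{equation}
The isometry thus sends $dF$ to the weak derivative $F'=\partial_zF$. Since $d$ is onto, $\cF$ consists of {\it all} $F$ with $\langle F'^2\rangle<\infty$. Hence $H=-(\partial_z+3A')\partial_z$ with Neumann conditions. Testing against functions equal to one near an end gives $e^{3A}f_n'\to0$ there.

The function $H\gamma$ is a uniform limit of elements of $\cV$, so it is continuous on $I$. Thus $e^{3A}\gamma'$ is $C^1$. It follows in turn that $\gamma\in C^1$, that $A\in C^1$ by Eq.~\eqref{warp}, and that $\gamma\in C^2$. Since $\partial_zj=-m_1^2fe^{3A}$ is then $C^1$, we have $A\in C^2$, and Eq.~\eqref{GQ1d} applies to $\cV$.

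Finally, $\gamma=f'^2$ gives $df\cdot d\gamma-\gamma Hf=3\gamma\,(f''+A'f')$. The inequality \eqref{improve} therefore reads $(f''+A'f')^2\le Q(f)$. Since $f'>0$, Eq.~\eqref{GQ1d} turns this into
\begin{equation}
A'^2-A''\ge0 .
\end{equation}
So $\rho$ is real, and the second supersymmetry $\cD^\dagger\cD=DD^\dagger$ holds. The functions $f_n$, $f_n'^2=\Gamma(f_n)$ and $m_n^4|K_n|^2=Q(f_n)$ are bounded, so $A$ is admissible. Proposition~\ref{prop} now gives Eqs.~\eqref{G1} and \eqref{G2}. This completes the proof of Theorem~\ref{thm}.

\section{The Spectrum and the Stabilizing Sector}
\label{sec:spec}

Throughout this section we assume (i)--(iv).

\subsection{The Five-Dimensional Model}

The function $e^{-A}$ is convex, and $\int e^{3A}dz$ is finite. At each end of $I$, therefore, either $e^A\to0$, or $e^A$ has a positive limit and the end lies at finite $z$. The first case is a soft wall or singular end, and the second is a brane.

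If $A$ is smooth and $\rho>0$, define a scalar background and its bulk potential by
\begin{equation}
\phi_0'=\sqrt{12\,(A'^2-A'')},\qquad V(\phi_0(z))=e^{-2A}\left(-6A'^2+\tfrac18\phi_0'^2\right).
\end{equation}
These are two of the background equations of Ref.~\cite{CSW}. Differentiating them gives the third, $4e^{2A}\,dV/d\phi_0=\phi_0''+3A'\phi_0'$.

Suppose also that $I$ is finite, with $A$ smooth and $\rho>0$ up to its ends. We call this the {\it regular} case. Brane potentials can then be chosen to satisfy the junction conditions. The resulting GW model has the same spin-2 masses and couplings as the given theory, and the same scalar sums \eqref{G1} and \eqref{G2}.

\subsection{Absence of Degenerate Spin-2 States}

For two eigenfunctions of equal mass, $e^{3A}(f_if_j'-f_jf_i')$ is constant and vanishes at the ends. The eigenfunctions are therefore proportional. Thus the spin-2 tower is infinite and nondegenerate. Degenerate levels, like those on a circle, require vector exchange or the failure of another of our assumptions.

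\subsection{A Massless Radion or an Infinite Scalar Tower}

Suppose first that $\rho$ is not identically zero. By Eq.~\eqref{G2},
\begin{equation}
\sum_\alpha\mu_\alpha^2\,b_{1j\alpha}b_{1l\alpha}=m_jm_l\left\langle g_j\,\rho^2f_1'^2\,g_l\right\rangle .
\end{equation}
The $g_j$ are complete, and multiplication by a nonzero continuous function has infinite rank. Hence infinitely many scalars with $\mu_\alpha^2\ne0$ couple to the lightest KK graviton and the rest of the tower.

Suppose instead that $\rho\equiv0$, so that $e^{-A}$ is linear. The half-line solution has a continuous spectrum, which leaves the two-brane RS geometry or its flat limit. If there are no tachyons, Eq.~\eqref{G2} forces every scalar with a nonzero $b_{ij\alpha}$ to be massless. The upper component of $\Pi\,\Xi_{ij}$ is annihilated by $\partial_z+2A'$, and its lower component vanishes. It is therefore proportional to the RS radion profile $e^{-2A}$. By Eq.~\eqref{G1}, exactly one combination of the massless scalars couples, and it has the couplings of the radion.

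In particular, {\it a theory with finitely many scalars and no tachyons has the spin-2 spectrum and couplings of the RS model or its flat limit, and a massless radion}. It was known that giving the RS radion a mass by hand spoils the cancellations \cite{C21}. We now see that no finite set of scalars can repair them, however the spin-2 masses and couplings are adjusted.

\subsection{A Bound on Every Scalar Level}

In the regular case, compare the theory with the stiff-wall GW model on the same background. That model has scalar masses $\tilde m_r>0$ and a complete orthonormal set of modes $\tilde g_r$. Its couplings are $-\langle\rho f_i'f_j'\,\tilde g_r\rangle/\tilde m_r$ \cite{CSW}.

For a finite sum $\xi=\sum x_{ij}f_i'f_j'$, put $v_\alpha=\sum x_{ij}b_{ij\alpha}$. Both theories obey Eqs.~\eqref{G1} and \eqref{G2}, so for any $M^2$
\begin{equation}
\sum_\alpha(\mu_\alpha^2-M^2)\,v_\alpha^2=\sum_r\left(1-\frac{M^2}{\tilde m_r^2}\right)\langle\rho\,\xi\,\tilde g_r\rangle^2 .
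\end{equation}
The functions $\rho f_1'f_j'$ span a dense subspace, and the right side is continuous in $\rho\xi$. If $n$ of the $\tilde m_r^2$ lie below $M^2$, this quadratic form is therefore negative definite on an $n$-dimensional space of $\xi$'s. At least $n$ of the $\mu_\alpha^2$ must then lie below $M^2$.

Thus each scalar level lies at or below the corresponding level of the stiff-wall model determined by the spin-2 data. The stiff-wall model itself attains all of these bounds.

\section{Conclusions}
\label{sec:concl}

Reference~\cite{CSW} passed from the GW geometry to its supersymmetries, and from those to the elastic sum rules. We have extended these rules to inelastic scattering and reversed the argument. The helicity-2 rule produces a space on which the spin-2 states are functions. The helicity-1 rule produces the derivative and, in the absence of vectors, leaves room for only one direction. The helicity-0 rule prevents branching and imposes the null energy condition. The mass-weighted rule then ties the scalar masses to the energy density that stabilizes the interval.

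The result has definite limits. We assumed the Einstein form of the cubic vertices and the convergence condition (iii). The sum rules fix two moments of the scalar couplings, but not the individual scalar masses, which in the GW model depend on the brane potentials. We have not reconstructed the scalar self-interactions. Admitting vector particles removes the argument for Eq.~\eqref{rank1}, as it must if there is to be more than one extra dimension. The corresponding converse remains open.

\appendix

\section{Comparing with the Elastic Sum Rules}

Set $i=j=k=l=n$ and $x_p=m_p^2/m_n^2$. Equation~\eqref{C} gives
\begin{equation}
\frac{C^1_{n;np}}{a_{nnp}}=\frac{\sqrt{x_p}}2,\quad
\frac{C^1_{p;nn}}{a_{nnp}}=1-\frac{x_p}2,\quad
\frac{C^0_{n;np}}{a_{nnp}}=\frac{x_p+2}6,\quad
\frac{C^0_{p;nn}}{a_{nnp}}=\frac{x_p^2-4x_p+6}6 ,
\end{equation}
where the first and third expressions apply for $p\ge1$. Equation~\eqref{SRA} with $\lambda=1$ becomes
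\begin{equation}
\sum_{p\ge0}(3x_p-4)\,a_{nnp}^2=0 .
\label{el1}
\end{equation}
For $\lambda=0$, Eqs.~\eqref{SRA} and \eqref{SRB} become
\begin{align}
\frac{36}{m_n^4}\sum_\alpha b_{nn\alpha}^2&=4a_{nn0}^2+\sum_{p\ge0}\left(5x_p^2-28x_p+32\right)a_{nnp}^2,\\
\frac{36}{m_n^6}\sum_\alpha\mu_\alpha^2b_{nn\alpha}^2&=\sum_{p\ge0}\left(-4x_p^3+20x_p^2-70x_p+72\right)a_{nnp}^2 .
\end{align}
Using Eq.~\eqref{el1} and $a_{nnnn}=\sum_pa_{nnp}^2$, these reduce to
\begin{align}
9\sum_\alpha b_{nn\alpha}^2-m_n^4a_{nn0}^2&=\frac54\sum_pm_p^4a_{nnp}^2-\frac43m_n^4a_{nnnn},\label{el2}\\
9\sum_\alpha\mu_\alpha^2b_{nn\alpha}^2&=-\sum_pm_p^2(m_p^2-m_n^2)(m_p^2-4m_n^2)\,a_{nnp}^2.\label{el3}
\end{align}
Equation~\eqref{el2} is the rule proved in Ref.~\cite{CSW}, where $b_{nn\alpha}$ is written $a_{n'n'(\alpha)}$. Equation~\eqref{el3} is the mass-weighted rule of Refs.~\cite{C21,C22,BH}. Equations \eqref{el1}, \eqref{el2} and \eqref{el3} together are equivalent to Eqs.~(2.7) of Ref.~\cite{BBH}, which come from a direct expansion of the elastic amplitude.

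\end{document}
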